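\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremnone}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cob}{\overline{\mathrm{CO}}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\Z}{\mathbb{Z}}

\title{Co-contractions and Actions of Right-angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim proved that if $\hat\Gamma$ is a co-contraction of a finite graph $\Gamma$, then the right-angled Artin group $A(\hat\Gamma)$ embeds in $A(\Gamma)$. We prove this by writing down an action of $A(\Gamma)$ on finitely many copies of $A(\hat\Gamma)$. The proof uses only the defining presentations of the two groups. A similar action gives Kim's refinement of the theorem to arbitrary contraction words.
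\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs below are finite and simple. The \emph{right-angled Artin group} on a graph $\Gamma$ is
\[
A(\Gamma)=\langle\, V(\Gamma)\mid [a,b]=1 \text{ for } \{a,b\}\in E(\Gamma)\,\rangle .
\]
We write $\overline\Gamma$ for the complement of $\Gamma$, $\Gamma_B$ for the subgraph induced on a set $B$ of vertices, and $C_n$ for the cycle of length $n$. A nonempty set $B$ is \emph{anticonnected} if $\overline{\Gamma_B}$ is connected. The \emph{co-contraction} $\cob(\Gamma,B)$ is then obtained by replacing $B$ with a single vertex, joined to those vertices that were adjacent to all of $B$.

Gordon, Long and Reid~\cite{GLR} asked whether $A(\Gamma)$ can contain a closed hyperbolic surface group when $\Gamma$ has no induced $C_n$ with $n\ge5$. Examples were found by Kim~\cite{Kim08} and, independently, by Crisp, Sageev and Sapir~\cite{CSS}. Kim's examples come from the following result.

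\begin{theoremnone}[Kim]
If $B$ is an anticonnected set of vertices of a graph $\Gamma$, then $A(\cob(\Gamma,B))$ embeds in $A(\Gamma)$.
\end{theoremnone}

Several proofs are known.
\begin{itemize}
\item The original proof~\cite{Kim08} treats $|B|=2$ with dual van Kampen diagrams, and then uses induction.
\item Bell~\cite{Bell} computes a presentation of an index two subgroup of $A(\Gamma)$ by the Reidemeister--Schreier method. It is a right-angled Artin group, and for $|B|=2$ the co-contraction is an induced subgraph of its defining graph. Induction finishes the proof.
\item Kim~\cite{Kim12} obtains a similar doubled graph by embedding an amalgamated product in an HNN extension (compare~\cite[Remark 4.1]{CSS}), and extends the theorem to graph products.
\item Kim and Koberda~\cite{KK13} deduce the theorem from their embedding theorem for induced subgraphs of the extension graph.
\end{itemize}

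The shortest of these, in~\cite{Bell} and~\cite{Kim12}, work by determining the structure of an intermediate subgroup of $A(\Gamma)$. We show that this step can be dropped, and the induction with it. We let $A(\Gamma)$ act on a finite stack of copies of $G=A(\cob(\Gamma,B))$, in such a way that the proposed image of $G$ acts on the top copy by left multiplication. The work consists of checking that adjacent vertices give commuting permutations. No diagram, normal form, splitting or subgroup presentation is needed.

The underlying idea has precedents. Our action is a homomorphism to a wreath product, and the link between such homomorphisms and retractions of finite index subgroups goes back to Krasner and Kaloujnine; see Wilton~\cite[Section 2]{Wilton}. The action can be regarded as a very small instance of the canonical completion and retraction of Haglund and Wise~\cite{HW}. Sending a generator to a product of commuting copies of it is a device used in~\cite{KK15}. No result of these papers is needed here. What we add is the explicit action, and the observation that it proves the theorem by itself.

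The paper is arranged as follows.

Sections~\ref{sec:prelim} and~\ref{sec:graphs} fix the terminology for groups and for graphs.

Section~\ref{sec:main} contains the whole proof of the theorem, followed by the application to surface groups.

Section~\ref{sec:words} proves the more detailed version in~\cite[Section 5]{Kim08}, where the new vertex may be sent to any contraction element. Only this section uses the solution of the word problem.

\section{Preliminaries on Right-angled Artin Groups}\label{sec:prelim}

Groups act on the left. By the presentation of $A(\Gamma)$, an action on a set $X$ is the same as a choice of a permutation of $X$ for each vertex, such that adjacent vertices receive commuting permutations.

The rest of this section is needed only in Section~\ref{sec:words}. Let $\link(c)$ be the set of vertices adjacent to $c$, and let $\langle S\rangle$ be the subgroup generated by a set $S$ of vertices. A \emph{letter} is a symbol $c^{\pm1}$ with $c\in V(\Gamma)$, and $c$ is its \emph{vertex}. A word is \emph{reduced} if no shorter word represents the same element of $A(\Gamma)$. A \emph{cancellation} is a subword $xyx^{-1}$, where $x=c^{\pm1}$ is a letter and $y$ is a possibly empty word in $\link(c)^{\pm1}$. A \emph{swap} interchanges two consecutive letters whose vertices are adjacent.

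\begin{theorem}[\cite{Servatius,HM}]\label{thm:words}
A word is reduced if and only if it contains no cancellation. Two reduced words that represent the same element differ by a sequence of swaps.
\end{theorem}

\section{Co-contractions and Walks}\label{sec:graphs}

A \emph{common neighbor} of $B\subseteq V(\Gamma)$ is a vertex adjacent to every vertex of $B$.

\begin{definition}
Let $B\subseteq V(\Gamma)$ be anticonnected. The graph $\cob(\Gamma,B)$ consists of $\Gamma_{V(\Gamma)\setminus B}$ and one new vertex $v_B$, whose neighbors are the common neighbors of $B$. For disjoint anticonnected sets $B_1,\dots,B_p$, the graph $\cob(\Gamma,(B_1,\dots,B_p))$ is obtained by co-contracting them in turn.
\end{definition}

In the complement graph, this operation collapses $B$ to a vertex.

A \emph{walk in $\overline\Gamma$} is a sequence of vertices $b_0,\dots,b_n$, with $n\ge0$, in which consecutive terms are distinct and non-adjacent in $\Gamma$. Other repetitions are allowed. If $B$ is anticonnected, there is such a walk with $\{b_0,\dots,b_n\}=B$.

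\section{Embeddings from Co-contractions}\label{sec:main}

Fix a graph $\Gamma$ and an anticonnected set $B$, and put
\[
G=A(\cob(\Gamma,B)),\qquad v=v_B,\qquad Q=V(\Gamma)\setminus B .
\]
Any $g\in\langle B\rangle$ commutes with the common neighbors of $B$. Hence there is a homomorphism
\[
\phi_g\colon G\to A(\Gamma),\qquad \phi_g(v)=g,\qquad \phi_g(q)=q\quad(q\in Q).
\]
The theorem of the introduction follows from the next statement.

\begin{theorem}\label{thm:main}
Let $b_0,\dots,b_n$ be a walk in $\overline\Gamma$ with $\{b_0,\dots,b_n\}=B$. Put $u=b_n\cdots b_1$ and $g=ub_0u^{-1}$. Then $\phi_g$ is injective.
\end{theorem}

\begin{proof}
Let $X=G\times\{0,\dots,n\}$, and call $G\times\{i\}$ \emph{sheet $i$}. Let $s_0$ be the permutation of $X$ that multiplies sheet $0$ on the left by $v$. For $1\le i\le n$, let $s_i$ exchange $(x,i-1)$ and $(x,i)$ for all $x\in G$. Each $s_i$ fixes all remaining points, so $s_i$ and $s_j$ have disjoint supports when $|i-j|\ge2$. Assign permutations to the vertices of $\Gamma$ as follows.
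\begin{itemize}
\item A vertex $b\in B$ acts as the product of the $s_i$ with $b_i=b$. These factors have disjoint supports, since consecutive terms of the walk are distinct.
\item A vertex $q\in Q$ multiplies sheet $i$ on the left by $q$ if $q$ is adjacent to $b_j$ for all $j>i$. It fixes the other sheets pointwise.
\end{itemize}
We check that adjacent vertices give commuting permutations.
\begin{enumerate}
\item If $q,r\in Q$ are adjacent, they multiply each sheet by elements of $\{1,q\}$ and $\{1,r\}$ respectively, and these commute in $G$.
\item If $b_i$ and $b_j$ are adjacent, then $|i-j|\ge2$. So adjacent vertices of $B$ act with disjoint supports.
\item If $q\in Q$ is adjacent to $b_i$, then $q$ commutes with $s_i$. For $i\ge1$, this is because $q$ acts in the same way on sheets $i-1$ and $i$. For $i=0$, either $q$ fixes sheet $0$ pointwise, or $q$ is adjacent to all of $b_0,\dots,b_n$ and so commutes with $v$ in $G$. Thus $q$ commutes with each of its neighbors in $B$.
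\end{enumerate}
So $A(\Gamma)$ acts on $X$.

For $i\ge1$ the vertex $b_i$ sends $(x,i-1)$ to $(x,i)$, so $u$ sends $(x,0)$ to $(x,n)$. Since $b_0$ sends $(x,0)$ to $(vx,0)$, we get $g\cdot(x,n)=(vx,n)$. Also $q\cdot(x,n)=(qx,n)$ for every $q\in Q$, because the condition on $q$ is vacuous for $i=n$. Therefore
\[
\phi_g(y)\cdot(x,n)=(yx,n)\qquad\text{for all }x,y\in G,
\]
and $\phi_g(y)=1$ forces $y=1$.
\end{proof}

\begin{remark}
For $B=\{a,b\}$ and the walk $a,b$, the action can be written with matrices over $\Z G$:
\[
a\mapsto\begin{pmatrix}v&0\\0&1\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
q\mapsto\begin{pmatrix}q&0\\0&q\end{pmatrix}\text{ or }\begin{pmatrix}1&0\\0&q\end{pmatrix},
\]
according as $q\in Q$ is adjacent to $b$ or not. The elements $bab^{-1}$ and $q$ go to diagonal matrices with lower right entries $v$ and $q$. Reading this entry gives a left inverse of $\phi_{bab^{-1}}$ on its image.
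\end{remark}

We recall how Kim's examples follow.

\begin{corollary}[\cite{Kim08}]
For $n\ge6$, the graph $\overline{C_n}$ has no induced cycle of length at least $5$, and $A(\overline{C_n})$ contains a closed hyperbolic surface group.
\end{corollary}

\begin{proof}
An induced $C_m$ in $\overline{C_n}$ with $m\ge5$ gives an induced $\overline{C_m}$ in $C_n$. Comparing degrees gives $m=5$, but $\overline{C_5}\cong C_5$ is not a subgraph of $C_n$. Now let $B$ consist of $n-4$ consecutive vertices of $C_n$. Then $\cob(\overline{C_n},B)\cong\overline{C_5}\cong C_5$, and $A(C_5)$ contains a closed hyperbolic surface group by~\cite{SDS}. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Embeddings from Contraction Words}\label{sec:words}

Kim also showed that $\phi_g$ is injective for a larger class of elements $g$. We keep the notation $G$, $v$, $Q$ and $\phi_g$.

\begin{definition}[\cite{Kim08}]
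A \emph{chain from $b$ to $b'$} in a word is a subsequence of its letters whose vertices form a walk in $\overline\Gamma$ from $b$ to $b'$. A \emph{contraction word} of $B$ is a reduced word in $B^{\pm1}$ that contains a chain from $b$ to $b'$ for every $(b,b')\in B\times B$. The element it represents is a \emph{contraction element} of $B$.
\end{definition}

The next lemma is standard. It appears in~\cite[Section 5]{Kim08}, and we include that argument, rewritten without diagrams.

\begin{lemma}\label{lem:power}
Every $g\in A(\Gamma)$ is represented by a word $uwu^{-1}$ such that $uw^mu^{-1}$ is reduced for all $m\ge1$.
\end{lemma}

\begin{proof}
Among the reduced words $uwu^{-1}$ for $g$, choose one with $u$ longest ($u$ may be empty). Suppose that $uw^mu^{-1}$ contains a cancellation $xyx^{-1}$, and let $c$ be the vertex of $x$. If $c$ does not occur in $w$, then deleting $m-1$ copies of $w$ leaves a cancellation in $uwu^{-1}$, which is impossible.

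So $c$ occurs in $w$, and $y$ contains no whole copy of $w$. As $uw$ and $wu^{-1}$ are reduced, the cancellation begins in one copy of $w$ and ends in the next. Hence $w=w_1x^{-1}w_2xw_3$ with $y=w_3w_1$, and $x$ commutes with $w_1$ and $w_3$. Then $(ux^{-1})(w_1w_2w_3)(xu^{-1})$ is a word for $g$ of the same length as $uwu^{-1}$, contrary to the choice of $u$.
\end{proof}

We need just one property of contraction elements.

\begin{lemma}\label{lem:coset}
Let $g$ be a contraction element of $B$, and let $S,T$ be proper subsets of $B$. Then $g^m\notin\langle S\rangle\langle T\rangle$ for all $m\ne0$.
\end{lemma}

\begin{proof}
By taking inverses and exchanging $S$ and $T$, we may assume $m\ge1$. Choose $b\in B\setminus S$ and $b'\in B\setminus T$, and consider chains from $b$ to $b'$. A swap never interchanges two consecutive terms of a chain. So by Theorem~\ref{thm:words}, if one reduced word for an element contains a chain, then all of them do. Thus the word $uwu^{-1}$ of Lemma~\ref{lem:power} contains a chain. Hence so does $uw^mu^{-1}$, and so does every reduced word for $g^m$.

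Suppose $g^m\in\langle S\rangle\langle T\rangle$. Take a shortest word for $g^m$ of the form $w_Sw_T$, with $w_S$ a word in $S^{\pm1}$ and $w_T$ a word in $T^{\pm1}$. It is reduced, since deleting the two ends of a cancellation would give a shorter word of the same form. But a chain in it would have to begin in $w_T$ and end in $w_S$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:element}
If $g$ is a contraction element of $B$, then $\phi_g$ is injective.
\end{theorem}

\begin{proof}
This time the sheets are indexed by $H=\langle B\rangle\le A(\Gamma)$. For $q\in Q$ put $H_q=\langle B\cap\link(q)\rangle$, and define $f_q\colon H\to G$ by
\[
f_q(h)=\begin{cases}
v^{-m}qv^m&\text{if } h\in H_q\,g^m \text{ for some } m\in\Z,\\
1&\text{otherwise.}
\end{cases}
\]
This is well defined. If $q$ is a common neighbor of $B$, then $H_q=H$ and every $m$ gives the value $q$. If not, there is at most one such $m$, by Lemma~\ref{lem:coset} with $T=\varnothing$. Let the vertices act on $G\times H$ by
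\[
b\cdot(x,h)=(x,bh)\quad(b\in B),\qquad q\cdot(x,h)=(f_q(h)x,h)\quad(q\in Q).
\]
Adjacent vertices of $B$ clearly commute. Adjacent vertices $b\in B$ and $q\in Q$ commute because $f_q(bh)=f_q(h)$. For adjacent $q,r\in Q$, we must show that $f_q(h)$ and $f_r(h)$ commute, and we may assume that $h\in H_q\,g^m\cap H_r\,g^{m'}$. If $q$ or $r$ is a common neighbor of $B$, we may choose $m=m'$. Otherwise $g^{m-m'}\in H_qH_r$, and Lemma~\ref{lem:coset} gives $m=m'$. So $f_q(h)=v^{-m}qv^m$ and $f_r(h)=v^{-m}rv^m$, which commute. Thus $A(\Gamma)$ acts on $G\times H$.

For $z\in G$ and $m\in\Z$, put $P(z,m)=(v^{-m}z,g^m)$. Then
\[
g\cdot P(z,m)=P(vz,m+1),\qquad q\cdot P(z,m)=P(qz,m)\quad(q\in Q).
\]
Hence $\phi_g(y)\cdot(1,1)=(v^{-e}y,g^e)$, where $e$ is the exponent sum of $v$ in $y\in G$. If $\phi_g(y)=1$, then $g^e=1$ and $y=v^e$. Lemma~\ref{lem:coset} gives $e=0$, so $y=1$.
\end{proof}

\begin{corollary}[\cite{Kim08}]
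Let $B_1,\dots,B_p$ be disjoint anticonnected subsets of $V(\Gamma)$, and let $g_i$ be a contraction element of $B_i$. There is an embedding of $A(\cob(\Gamma,(B_1,\dots,B_p)))$ in $A(\Gamma)$ that sends each $v_{B_i}$ to $g_i$ and every other vertex to itself.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:words}, being a contraction word of $B_i$ depends only on $\Gamma_{B_i}$. This graph is unchanged when the other sets are co-contracted. Apply Theorem~\ref{thm:element} $p$ times and compose the embeddings.
\end{proof}

\begin{remark}
The same argument determines all the elements that work. For $1\ne g\in\langle B\rangle$, the map $\phi_g$ is injective if and only if $g^m\notin H_qH_r$ whenever $m\ne0$ and $q,r\in Q$ are equal or adjacent vertices, neither of which is a common neighbor of $B$.

Indeed, the proof of Theorem~\ref{thm:element} used only this condition and the fact that $g$ has infinite order, which follows from Lemma~\ref{lem:power}. Conversely, suppose that $g^m=st$ with $s\in H_q$ and $t\in H_r$, for such $m$, $q$ and $r$. Then $g^mrg^{-m}=srs^{-1}$ commutes with $q$. So $\ker\phi_g$ contains $v^mrv^{-m}qv^mr^{-1}v^{-m}q^{-1}$, which is nontrivial by Theorem~\ref{thm:words}.
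\end{remark}

\end{document}
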